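\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\begin{document}

\title{Reducible Bethe spectra and zero weight spaces}
\author{Claude}
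\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible representation of $\gl_n$. The eigenlines of the shift of argument algebras in the zero weight space $V[0]$ form a finite cover of an open subset of the Cartan subalgebra. Equivalently, this cover parametrises linear series on $\mathbb{P}^1$ with the same special ramification at $n$ moving points. It is known to be irreducible for pencils and for simple ramification.

We prove that irreducibility fails in every higher rank, and that the number of components is unbounded. We determine all the components when the highest weight is a double hook, and for every highest weight when $n=4$. We also classify the self-dual $V$ for which the cover is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Liu and Osserman proved that the rational functions with prescribed ramification indices at moving points of $\mathbb{P}^1$ always form an irreducible family \cite{LO}. Through the Bethe ansatz, this says that the monodromy of the $\fsl_2$ Gaudin model is transitive on eigenlines, whatever the spins. In higher rank the same holds for tensor powers of the vector representation. There Liao and Rybnikov have shown that the monodromy group usually contains the alternating group \cite{LR}.

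It is natural to ask for a common generalisation. One cannot allow arbitrary representations at all points, since a problem with three marked points has no moduli and may have several solutions. This obstruction disappears if we place symmetric powers at the finite points and an arbitrary representation at infinity. By Howe duality, the resulting model is the action of the shift of argument algebras $\cA_\chi\subset U(\gl_n)$ on a weight space of an irreducible module $V_\lambda$. Its monodromy along \emph{real} loops was conjectured by Rybnikov \cite{Ryb} and computed by Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}. As far as we know, it has remained open whether the full monodromy is transitive.

We show that it is not, and we find its orbits in several families. We work with the zero weight space, which corresponds to taking all the symmetric powers equal. Let $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ be integers with sum zero, and let $\Sigma(\lambda)$ be the cover formed by the eigenlines in $V_\lambda[0]$.

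Our first theorem concerns \textbf{double hooks}, that is, weights with $\lambda_2\leq 1$ and $\lambda_{n-1}\geq-1$.

\begin{ThmA}[Theorem \ref{thm:hook}]
Let $\lambda=(a,1^j,0^m,(-1)^l,-b)$, where $a,b\geq1$ and $a+j=b+l$. Then $\Sigma(\lambda)$ has exactly
$$1+\min(j,\,l,\,a-1,\,b-1)$$
irreducible components.
\end{ThmA}

The components are separated by a new invariant. The eigenvalues of the quadratic and cubic Hamiltonians assemble into polynomials $N_2(z)$ and $N_3(z)$. For a double hook we prove that $-N_3/N_2$ is the logarithmic derivative of a polynomial. Its residues are therefore integers, and so they cannot change under monodromy. We then read them off from Gelfand--Tsetlin patterns.

A second source of components is the Chevalley involution, which acts on $\Sigma(\lambda)$ when $V_\lambda$ is self-dual.

\begin{ThmB}[Theorem \ref{thm:sd} \& Corollary \ref{cor:sd}]
Let $V_\lambda$ be self-dual. The eigenlines fixed by the Chevalley involution form one irreducible component of $\Sigma(\lambda)$. The cover is irreducible if and only if $\lambda$ has one of the forms
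$$(a,0,\dots,0,-a),\qquad (1^j,0^m,(-1)^j),\qquad (a,a,-a,-a).$$
\end{ThmB}

The theorem of Liu and Osserman covers $n\leq3$. We settle the next case completely.

\begin{ThmC}[Theorem \ref{thm:four}]
Let $n=4$. If $\lambda=(a,b,-b,-a)$ with $a>b>0$, then $\Sigma(\lambda)$ has exactly two irreducible components. Otherwise it is irreducible.
\end{ThmC}

We also prove that $\Sigma(\lambda)$ is irreducible, for any $n$, when $\lambda$ has only one positive or only one negative entry (Proposition \ref{prop:onesided}). For $n\geq5$ these results fall short of a classification for all $\lambda$, and we leave the remaining weights open. As an application we obtain, for each $r\geq2$, a family of linear series of rank $r$ with $\lfloor r/2\rfloor+1$ components (Corollary \ref{cor:series}).

Let us comment on the origin of the methods. Proving irreducibility by moving along the boundary of $\Mbar_{0,n+1}$ goes back to Eisenbud and Harris \cite{EH} and is the strategy of \cite{LO}. Bender--Knuth involutions are used to produce monodromy in \cite{LR}. Theorem C also needs a linear trace test, in the sense of \cite{SVW}. Millson and Toledano Laredo \cite{MTL} studied the related question of when $V_\lambda[0]$ is reducible under the root Casimirs, and found the role of the Chevalley involution there, among other sources of reducibility. Finally, Theorem A appears to be a Gaudin counterpart of the degeneracies of the $\mathfrak{psu}(1,1|2)$ spin chain found by Beisert and Zwiebel \cite{BZ}, although our proof does not use superalgebras.

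\section{Background on shift of argument algebras}

\subsection{The spectral cover}
Let $\Lambda_n$ be the set of weakly decreasing $n$-tuples of integers with sum zero. For $\lambda\in\Lambda_n$ the space $V_\lambda[0]$ is nonzero. Let $\hreg\subset\CC^n$ be the set of points with distinct coordinates. For $\chi\in\hreg$, and with $\partial=d/du$, consider the row determinant
$$\cD=\operatorname{rdet}\bigl(\delta_{ij}(\partial-\chi_i)-e_{ji}u^{-1}\bigr)_{i,j=1}^n=\sum_{r=0}^n u^{-r}N_r(\partial).$$
The coefficients of the polynomials $N_r(z)\in U(\gl_n)[z]$ generate the \textbf{shift of argument algebra} $\cA_\chi$ \cite{Tal,CM}. It is commutative and preserves weight spaces.

Over the Zariski open subset of $\hreg$ where $\cA_\chi$ has simple spectrum on $V_\lambda[0]$, the eigenlines form a finite unramified cover $\Sigma(\lambda)$. Its irreducible components are its connected components. On an eigenline, $\cD$ becomes a scalar differential operator and each $N_r$ becomes a scalar polynomial. We use the same letters for these.

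\begin{Theorem}[\cite{MTV1}; see also \cite{FFR}]\label{thm:nolog}
On any eigenline in $V_\lambda$, the equation $\cD g=0$ has a basis of solutions which are meromorphic at $u=0$, of orders $\lambda_i+n-i$ for $1\leq i\leq n$.
\end{Theorem}

In \cite{MTV1} the weight $\lambda$ is a partition. Twisting by a power of the determinant conjugates $\cD$ by a power of $u$, which gives the statement above.

We need a formula for $N_r$. For $J\subset\{1,\dots,n\}$, let $\cD_J$ be the row determinant of the $J\times J$ submatrix at $\chi=0$, and define $c_J\in U(\gl_n)$ by $\cD_J(1)=c_Ju^{-|J|}$. We have $\cD=\sum_J\prod_{i\notin J}(-\chi_i)\,\cD_J$. The operator $e^{-zu}\cD e^{zu}$ is obtained from $\cD$ by replacing each $\chi_i$ with $\chi_i-z$. Applying it to $1$ gives
\begin{equation}\label{eq:N}
N_r(z)=\sum_{|J|=r}c_J\prod_{i\notin J}(z-\chi_i).
\end{equation}
In particular $N_0=\prod_i(z-\chi_i)$ and $\deg N_r\leq n-r$. Also $N_1=0$ on $V_\lambda[0]$, since $c_{\{i\}}=-e_{ii}$.

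Let $d_r^{(k)}$ be the sum of the $c_J$ over the $r$-subsets of $\{1,\dots,k\}$. Applying $\cD_{\{1,\dots,k\}}$ to $u^s$ produces the Capelli determinant of $\gl_k$. Hence $d^{(k)}_r$ is central in $U(\gl_k)$, and its value $d_r(\rho)$ on $V_\rho$ is determined by
\begin{equation}\label{eq:capelli}
\sum_{r=0}^k d_r(\rho)\,(s)_{k-r}=\prod_{i=1}^k(s-\rho_i-k+i),\qquad (s)_p=s(s-1)\cdots(s-p+1).
\end{equation}

\subsection{Patterns and the cactus group}
A \textbf{pattern} with top row $\lambda$ is a sequence $T=(\lambda^{(1)},\dots,\lambda^{(n)}=\lambda)$ with $\lambda^{(k)}\in\Lambda_k$ and
$$\lambda^{(k+1)}_i\geq\lambda^{(k)}_i\geq\lambda^{(k+1)}_{i+1}.$$
We call $\lambda^{(k)}$ row $k$. Patterns index the Gelfand--Tsetlin basis of $V_\lambda[0]$, and also the elements of weight zero in the crystal of $V_\lambda$.

Let $\kappa,\nu,\rho$ be rows $k-1,k,k+1$. The \textbf{Bender--Knuth involution} $t_k$ replaces $\nu$ by the row $\nu'$ with
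\begin{equation}\label{eq:BK}
\nu'_i=\min(\rho_i,\kappa_{i-1})+\max(\rho_{i+1},\kappa_i)-\nu_i,\qquad \kappa_0=+\infty,\quad\kappa_k=-\infty.
\end{equation}
These involutions lie in the group generated by the partial Sch\"utzenberger involutions, that is, in the image of the cactus group \cite{BK,CGP}.

The algebra $\cA_\chi$ depends only on the point $(\chi_1,\dots,\chi_n,\infty)$ of $M_{0,n+1}$. Put
$$\chi(\epsilon)=-(\epsilon^{n-1},\dots,\epsilon,1),$$
and let $\chi^0\in\Mbar_{0,n+1}$ be the limit of $\chi(\epsilon)$ as $\epsilon\to0^+$. It lies in the closure of the chamber $\chi_1>\dots>\chi_n$, which is contractible.

\begin{Theorem}[\cite{HKRW}]\label{thm:HKRW}
The algebras $\cA_\chi$ extend to an $S_n$-equivariant algebraic family over $\Mbar_{0,n+1}$, which has simple spectrum on $V_\lambda$ at every real point. Moreover:
\begin{enumerate}
\item At a point $\chi'$ of the divisor $\Mbar_{0,n}$ where $\chi_1,\dots,\chi_{n-1}$ collide, the algebra is generated by $\cA_{\chi'}\subset U(\gl_{n-1})$ and by elements commuting with $\gl_{n-1}$. The eigenlines at $\chi^0$ are the Gelfand--Tsetlin lines.
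\item On the wall $\chi_i=\chi_{i+1}$ the algebra contains the Casimir of the $i$-th root subalgebra $\fsl_2$. If the line $T$ is transported to this wall inside the closed chamber, it generates an irreducible $\fsl_2$-module whose dimension is the size of the $i$-string through $T$ in the crystal.
\item The $S_n$-equivariant monodromy over the real locus is the cactus group action on the crystal.
\end{enumerate}
\end{Theorem}

The eigenlines thus form an unramified cover of a Zariski open subset of $\Mbar_{0,n+1}$ containing the real locus. Since $\Mbar_{0,n+1}$ is smooth, this cover has the same components as $\Sigma(\lambda)$. We call two patterns \textbf{equivalent}, and write $T\sim T'$, if their lines lie on the same component. The equivalence classes are in bijection with the components of $\Sigma(\lambda)$.

\subsection{Linear series}
Choose an integer $c\geq\max(1,-\lambda_n)$, and choose $2\leq k\leq n$ such that $\lambda_i+c=0$ for all $i>k$. Let $G(\lambda,c,k)$ be the variety of pairs $(\chi,X)$, where $\chi\in\hreg$ and $X\subset\CC[z]$ is a $k$-dimensional space such that:
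\begin{itemize}
\item $X$ has a basis of degrees $\lambda_i+c+k-i$, for $1\leq i\leq k$, and
\item $X$ has vanishing sequence $(0,1,\dots,k-2,k-1+c)$ at each $\chi_s$.
\end{itemize}

\begin{Theorem}[\cite{MTV2,MTV3}]\label{thm:MTV}
The covers $G(\lambda,c,k)$ and $\Sigma(\lambda)$ are isomorphic over a dense open subset of $\hreg$.
\end{Theorem}

Indeed, \cite{MTV2} identifies the action of $\cA_\chi$ on $V_\lambda[0]$ with that of the $\gl_k$ Gaudin algebra on a multiplicity space of $(S^c\CC^k)^{\otimes n}$. The spectrum of the latter is identified with the corresponding Schubert intersection in \cite{MTV3}.

\subsection{Moves on patterns}
\begin{Lemma}\label{lem:moves}
The following hold.
\begin{enumerate}
\item We have $T\sim t_kT$ for all $k$, and $S_n$ preserves each component of $\Sigma(\lambda)$.
\item Suppose that $T$ and $T'$ agree in rows $k,\dots,n$, and that their truncations to rows $1,\dots,k$ are equivalent. Then $T\sim T'$.
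\item If $n\leq3$, then all patterns with top row $\lambda$ are equivalent.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The cactus generators attached to single nodes lift the simple reflections of $S_n$, and they fix every crystal element of weight zero. So each element of the cactus group acts on patterns as some element of the pure cactus group does, that is, as the monodromy of a loop. Both claims now follow from Theorem \ref{thm:HKRW}(3).

(2) By induction we may take $k=n-1$. The restriction of $V_\lambda$ to $\gl_{n-1}$ is multiplicity free, so elements commuting with $\gl_{n-1}$ act by scalars on each summand $V_\nu$. Hence, over a dense open subset of the divisor in Theorem \ref{thm:HKRW}(1) containing $\chi^0$, our cover is the disjoint union of the covers attached to the rows $\nu$. Passing to a dense open subset does not disconnect a component.

(3) We may assume that $n=3$ and $\lambda_1>\lambda_2$, since otherwise there is only one pattern. Take $c=-\lambda_3$ and $k=2$ in Theorem \ref{thm:MTV}. We obtain the base point free pencils with ramification index $c+1$ at three moving points and $\lambda_1-\lambda_2+1$ at infinity, and no other ramification. This family is irreducible by \cite[Theorem 1.2]{LO}.
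\end{proof}

From now on, unless stated otherwise, $\nu$ and $\kappa$ denote rows $n-1$ and $n-2$, and $\nu'$ denotes row $n-1$ after applying $t_{n-1}$.

\section{Self-dual eigenlines}

For $\rho\in\Lambda_k$ put $\rho^*=(-\rho_k,\dots,-\rho_1)$, and define $T^*$ row by row. The Chevalley involution $e_{ij}\mapsto-e_{ji}$ takes $\cA_\chi$ to $\cA_{-\chi}=\cA_\chi$, and preserves each $\gl_k$. It therefore gives an isomorphism of covers $\Sigma(\lambda)\cong\Sigma(\lambda^*)$, which acts over $\chi^0$ by $T\mapsto T^*$. We call a row or a pattern \textbf{self-dual} if it is fixed by $*$.

Every self-dual row is the top row of a self-dual pattern. To pass to the next row down, delete the middle zero if the length is odd, and replace the two middle entries by a zero if it is even.

\begin{Theorem}\label{thm:sd}
If $\lambda=\lambda^*$, then the self-dual patterns form one equivalence class.
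\end{Theorem}

\begin{proof}
The fixed locus of a deck transformation is open and closed, so the self-dual patterns are a union of classes. We show by induction on $n$ that they are all equivalent. By Lemma \ref{lem:moves} we may assume that $n\geq4$, and that the class of a self-dual pattern depends only on $\nu$. We are thus free to choose any self-dual $\kappa$ interlacing $\nu$. Note that $t_{n-1}$ preserves self-duality.

Write $n=2p$ or $n=2p+1$. Take the self-dual $\kappa$ with $\kappa_i=\nu_i$ for $i<p$. By \eqref{eq:BK} we get $\nu'_i=\lambda_i$ for $i<p$. If $n=2p$, this determines the self-dual row $\nu'$ and we are done.

If $n=2p+1$, we have reduced to
$$\nu=(\lambda_1,\dots,\lambda_{p-1},y,-y,-\lambda_{p-1},\dots,-\lambda_1),\qquad 0\leq y\leq\lambda_p.$$
Now take the self-dual $\kappa$ whose first $p$ entries are $\lambda_1,\dots,\lambda_{p-2},y,0$. The first $p$ entries of $\nu'$ are then $\lambda_1,\dots,\lambda_{p-2},\lambda_p,0$. So $\nu'$ does not depend on $y$.
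\end{proof}

\begin{Corollary}\label{cor:sd}
If $\lambda=\lambda^*$, then $\Sigma(\lambda)$ is irreducible exactly for the weights listed in Theorem B.
\end{Corollary}

\begin{proof}
We must decide when all patterns are self-dual. Every row below $(a,0,\dots,0,-a)$ has the same form. Every row below $(1^j,0^m,(-1)^j)$ has entries in $\{0,\pm1\}$ and sum zero. The only row directly below $(a,a,-a,-a)$ is $(a,0,-a)$. So in these cases all patterns are self-dual.

Any other self-dual $\lambda$ has $n\geq4$, $\lambda_1\geq2$ and $\lambda_2\geq1$, with $\lambda_1>\lambda_2$ if $n=4$. If $n\geq5$, we can take row $5$ to be $(\lambda_1,\lambda_2,0,-\lambda_2,-\lambda_1)$ and row $4$ to be $(\lambda_1,1,-1,-\lambda_1)$. In all cases we can then take row $3$ to be $(\lambda_1-1,1,-\lambda_1)$, which is not self-dual.
\end{proof}

\section{Double hooks}

Throughout this section $n\geq3$ and $\lambda=(a,1^j,0^m,(-1)^l,-b)\in\Lambda_n$, with $a,b\geq1$. (Theorem A is trivial for $n=2$.)

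\subsection{A normal form}
For $k\geq2$, row $k$ of a pattern has the form
$$(x_k,\,1^{j_k},\,0^{m_k},\,(-1)^{l_k},\,-y_k),\qquad y_k-x_k=j_k-l_k.$$
Either the row is zero, or $x_k,y_k\geq1$. We call the passage from row $k$ to row $k+1$, for $2\leq k<n$, a \textbf{step}, and write $\Delta$ for the increments along it. If row $k$ is nonzero, then interlacing says exactly that $\Delta x,\Delta y\geq0$ and $\Delta j,\Delta l\in\{0,1\}$. So there are four types of step:
$$
\begin{array}{c|cccc}
 &\sU&\sP&\sQ&\sD\\\hline
(\Delta j,\Delta l)&(0,0)&(1,0)&(0,1)&(1,1)\\
(\Delta x,\Delta y)&(e,e)&(e,e+1)&(e+1,e)&(e,e)
\end{array}
$$
We call $e\geq0$ the \textbf{excess} of the step. A step starting at a zero row has type $\sU$.

Let $q=q(T)$ be the number of steps of type $\sQ$. The numbers of steps of types $\sD,\sP,\sU$ are then $l-q$, $j-l+q$ and $m+l-q$. A step of type $\sQ$ starts at a nonzero row and increases $x$. Hence
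\begin{equation}\label{eq:range}
\max(0,l-j)\leq q\leq\min(l,a-1).
\end{equation}
Conversely, for each such $q$ there is a unique pattern $T_q$ whose row $2$ is $(a-q,q-a)$, whose excesses all vanish, and whose steps are sorted in the order $\sU,\sP,\sQ,\sD$. Its rows $2,\dots,n$ are nonzero.

\begin{Lemma}\label{lem:swap}
Let $3\leq k<n$, and suppose row $k-1$ is nonzero. Then $t_k$ interchanges the excesses of the two steps adjacent to row $k$. It also interchanges their types, except that it may leave a step $\sU$ followed by a step $\sD$ in that order.
\end{Lemma}

\begin{proof}
By \eqref{eq:BK}, $x_k$ is replaced by $x_{k-1}+x_{k+1}-x_k$, and likewise for $y_k$. So the pairs $(\Delta x,\Delta y)$ are interchanged.

Each inner entry of row $k$ is reflected in the interval allowed by interlacing, and this interval is contained in $[-1,1]$. An interval with more than one element contains $1$ only if $j_{k+1}=j_{k-1}+1$, and in that case there is exactly one such interval. The same holds for $-1$ and $l$.

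If there is no interval equal to $[-1,1]$, it follows that $j_k$ is replaced by $j_{k-1}+j_{k+1}-j_k$, and likewise for $l_k$. So the types are interchanged. If some interval is $[-1,1]$, then its values $1,-1,0$ correspond to the pairs of types $\sP\sQ$, $\sQ\sP$, $\sU\sD$. The reflection interchanges the first two and fixes the third.
\end{proof}

\begin{Proposition}\label{prop:normal}
Every pattern $T$ is equivalent to $T_{q(T)}$.
\end{Proposition}

\begin{proof}
We use moves which preserve $q$. Suppose that row $k\geq2$ is zero and row $k+1$ is not. The latter is then $(x,0,\dots,0,-x)$, and $t_k$ replaces row $k$ by $(x,0,\dots,0,-x)$. Repeating this, we make rows $2,\dots,n$ nonzero.

If some step has excess $e>0$, use Lemma \ref{lem:swap} to move this excess to the first step. Then increase $x_2$ and $y_2$ by $e$, which is allowed by Lemma \ref{lem:moves}(2) and (3). This lowers the total excess, so eventually all excesses vanish.

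Finally, sort the steps by interchanging adjacent pairs which are out of order. The pair $\sU\sD$ is in order, so the exception in Lemma \ref{lem:swap} does not arise.
\end{proof}

\subsection{The residue invariant}
\begin{Lemma}\label{lem:d}
Let $\rho\in\Lambda_k$ be a nonzero row $(x,1^{j_k},0^{m_k},(-1)^{l_k},-y)$. Then $d_2(\rho)\neq0$ and $-d_3(\rho)/d_2(\rho)=2j_k+m_k$.
\end{Lemma}

\begin{proof}
The roots of \eqref{eq:capelli} are $x+k-1$, $-y$, and the elements of
$$E=\{0,\dots,k-1\}\setminus\{l_k,\;l_k+m_k+1\}.$$
The first two roots have the same sum as the two omitted integers. Subtracting $(s)_k$ from \eqref{eq:capelli}, we therefore obtain
$$\sum_{r\geq2}d_r(\rho)(s)_{k-r}=-\bigl(y(x+k-1)+l_k(l_k+m_k+1)\bigr)\prod_{e\in E}(s-e).$$
Since $y\geq1$, this gives $d_2(\rho)<0$. Comparing the next coefficients gives
$$-d_3(\rho)/d_2(\rho)=\sum_{e\in E}e-\binom{k-2}{2}=2j_k+m_k.$$
For $k=2$ both sides are zero.
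\end{proof}

\begin{Proposition}\label{prop:integral}
On every eigenline in $V_\lambda[0]$, the polynomial $N_2$ has degree $n-2$, and $-N_3/N_2=W'/W$ for some nonzero polynomial $W$. In particular, the residues of $-N_3/N_2$ are integers.
\end{Proposition}

\begin{proof}
By \eqref{eq:N}, the coefficient of $z^{n-2}$ in $N_2$ is $d_2(\lambda)\neq0$.

Since $\deg N_r\leq n-r$, the operator $u^n\cD=\sum_ru^{n-r}N_r(\partial)$ preserves each ideal of $\CC[[u]]$. So it acts on $F=\CC[[u]]/(u^n)$. As $\lambda$ is a double hook, the orders $\lambda_i+n-i$ with $2\leq i\leq n-1$ lie between $0$ and $n-1$. By Theorem \ref{thm:nolog}, the kernel of $u^n\cD$ on $F$ has dimension at least $n-2$.

Identify $F^*$ with the polynomials in $z$ of degree less than $n$, using the pairing $\langle f,g\rangle=(f(\partial)g)(0)$. Under this pairing $u$ is adjoint to $d/dz$, and $\partial$ is adjoint to $z$. The transpose of $u^n\cD$ is therefore
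$$f\longmapsto\sum_rN_r(z)f^{(n-r)}(z),$$
and its kernel also has dimension at least $n-2$. The term $r=0$ vanishes because $\deg f<n$, and the term $r=1$ vanishes because the weight is zero. Hence the equation
$$N_2f^{(n-2)}+N_3f^{(n-3)}+\dots+N_nf=0,$$
which has order $n-2$, has a basis of polynomial solutions. Let $W$ be their Wronskian, and apply Abel's identity.
\end{proof}

\begin{Proposition}\label{prop:limit}
Let $L(\epsilon)$ be the eigenline over $\chi(\epsilon)$ which tends to the line $T_q$. For small $\epsilon>0$, the zeros of $N_2$ on $L(\epsilon)$ are simple, and the residue of $-N_3/N_2$ vanishes at exactly $q$ of them.
\end{Proposition}

\begin{proof}
For $2\leq k\leq n$, let $\Gamma_k$ be the circle $|z|=\epsilon^{n-k-1/2}$. As $\epsilon\to0$, the function $z/(z-\chi_i(\epsilon))$ tends uniformly on $\Gamma_k$ to $1$ if $i\leq k$, and to $0$ if $i>k$. By \eqref{eq:N}, the operator $z^rN_r(z)/N_0(z)$ tends to $d_r^{(k)}$. Its eigenvalue on $L(\epsilon)$ therefore tends, uniformly on $\Gamma_k$, to $d_r(\lambda^{(k)})$, where $\lambda^{(k)}$ is row $k$ of $T_q$.

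This row is nonzero, so Lemma \ref{lem:d} applies. For small $\epsilon$ the function $z^2N_2/N_0$ has winding number zero on $\Gamma_k$. Since $N_0$ has $k$ zeros inside $\Gamma_k$, the polynomial $N_2$ has $k-2$. Moreover $-zN_3/N_2$ tends to $2j_k+m_k$ on $\Gamma_k$. The sum of the residues of $-N_3/N_2$ inside $\Gamma_k$ is an integer, so it equals $2j_k+m_k$ for small $\epsilon$.

Thus $N_2$ has exactly one zero between $\Gamma_k$ and $\Gamma_{k+1}$, and these are all its zeros. The residue at this zero is
$$2\Delta j+\Delta m=1+\Delta j-\Delta l,$$
which vanishes exactly for steps of type $\sQ$.
\end{proof}

\begin{Theorem}\label{thm:hook}
Two patterns with top row $\lambda$ are equivalent if and only if they have the same value of $q$. Consequently $\Sigma(\lambda)$ has $1+\min(j,l,a-1,b-1)$ components.
\end{Theorem}

\begin{proof}
Let $Y$ be the component of $\Sigma(\lambda)$ corresponding to $T_q$. The locus in $Y$ where $N_2$ has simple zeros is Zariski open, and is nonempty by Proposition \ref{prop:limit}. It is therefore connected. On this locus the multiset of residues of $-N_3/N_2$ at the zeros of $N_2$ varies continuously. By Proposition \ref{prop:integral} it is constant, and by Proposition \ref{prop:limit} it contains $0$ exactly $q$ times. So $Y$ determines $q$.

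Together with Proposition \ref{prop:normal}, this proves the first claim. The second follows by counting the integers in \eqref{eq:range}, using $a+j=b+l$.
\end{proof}

\section{Further irreducibility results}

\subsection{Weights with one positive entry}
\begin{Proposition}\label{prop:onesided}
If $\lambda_2\leq0$ or $\lambda_{n-1}\geq0$, then $\Sigma(\lambda)$ is irreducible.
\end{Proposition}

\begin{proof}
By duality we may assume that $\lambda_2\leq0$, and by Lemma \ref{lem:moves}(3) that $n\geq4$. Then $\nu_2\leq0$, so by induction the class of a pattern depends only on $\nu$.

Taking $\kappa=(\nu_1+\nu_2,\nu_3,\dots,\nu_{n-1})$ gives $\nu'_i=\lambda_{i+1}$ for $i\geq3$. So we may assume that $\nu=(\nu_1,\nu_2,\lambda_4,\dots,\lambda_n)$. Now take $\kappa=(\nu_1+\lambda_4,\nu_2,\lambda_5,\dots,\lambda_n)$. Its first entry is nonnegative, since the others are nonpositive, and so it interlaces $\nu$. We get
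$$\nu'=(\lambda_1+\lambda_4,\lambda_2,\lambda_3,\lambda_5,\dots,\lambda_n),$$
which does not depend on $\nu$.
\end{proof}

\subsection{The case $n=4$}
For the rest of this section $n=4$. By Lemma \ref{lem:moves}, the class of a pattern depends only on $\nu$, so we also write $\sim$ for these rows. Row $2$ is $(k,-k)$, where $|\nu_2|\leq k\leq\min(\nu_1,-\nu_3)$. We call such $k$ admissible for $\nu$. For admissible $k$ we have $\nu\sim\sigma(k)-\nu$, where
$$\sigma(k)=\bigl(\lambda_1+\max(\lambda_2,k),\ \min(\lambda_2,k)+\max(\lambda_3,-k),\ \min(\lambda_3,-k)+\lambda_4\bigr).$$

\begin{Proposition}\label{prop:nsd}
If $\lambda\neq\lambda^*$, then $\Sigma(\lambda)$ is irreducible.
\end{Proposition}

\begin{proof}
By duality we may assume that $\lambda_2+\lambda_3>0$. If $\nu_2<0$, then $k=-\nu_3$ gives $\nu'_3=\lambda_4$, and so $\nu'_2\geq-\lambda_1-\lambda_4>0$. If $\nu_2\geq0$, then $k=\nu_1$ gives $\nu'_1=\lambda_1$. Hence every row is equivalent to one of the form $\nu(y)=(\lambda_1,y,-\lambda_1-y)$. The possible values of $y$ form an interval.

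Suppose that $y$ and $y+1$ both lie in this interval, and put $k=\max(y,-\lambda_3)$. Interlacing gives $\lambda_3\leq y<\lambda_2$ and $-\lambda_3\leq\lambda_1+y$. Therefore
$$|y|\leq k<\lambda_2,\qquad k\leq\lambda_1+y,\qquad -k\leq\lambda_3.$$
It follows that $k$ is admissible for $\nu(y)$, that $k+1$ is admissible for $\nu(y+1)$, and that $\sigma(k+1)-\sigma(k)=(0,1,-1)$. Thus
$$\nu(y)\sim\sigma(k)-\nu(y)=\sigma(k+1)-\nu(y+1)\sim\nu(y+1).\qedhere$$
\end{proof}

Now let $\lambda=(a,b,-b,-a)$. For $0\leq h\leq\min(b,a-b)$, let $X_h$ be the set of patterns with $|\nu_2|=h$. These sets partition the patterns, and $X_0$ consists of the self-dual ones. The rows $\nu$ occurring in $X_h$ are
\begin{equation}\label{eq:rows}
(x,h,-x-h)\quad\text{and}\quad(x+h,-h,-x),\qquad b\leq x\leq a-h.
\end{equation}
Taking $k=x$ shows that all rows of the first kind are equivalent to $(a,-h,h-a)$, which is of the second kind. Dually, all rows of the second kind are equivalent to one another. So each $X_h$ lies in a single class.

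The Bender--Knuth involutions preserve each $X_h$, so a different argument is needed to join these sets.

\begin{Proposition}\label{prop:trace}
The sets $X_h$ with $h\geq1$ all lie in the same class.
\end{Proposition}

\begin{proof}
Suppose not, and let $h\geq2$ be minimal such that $X_h$ is not in the class of $X_1$. Let $Y$ be the component containing $X_h$. By minimality and Theorem \ref{thm:sd}, it contains none of $X_0,\dots,X_{h-1}$.

On $V_\lambda[0]$ put $K_{ij}=-c_{\{i,j\}}=e_{ij}e_{ji}$. This operator acts by $p(p+1)$ on vectors of spin $p$ for the corresponding $\fsl_2$. The sum $\sum_{i<j\leq k}K_{ij}$ acts on the zero weight space of a $\gl_k$-module $V_\rho$ by
$$C(\rho)=\tfrac12\sum_i\rho_i(\rho_i+k+1-2i).$$

Let $Z\cong\mathbb{P}^1$ be the boundary curve $\chi_1=\chi_2$ in $\Mbar_{0,5}$. Parametrise it by $\chi=(0,0,-1,-t)$, and put $s=1/(1-t)$. The point $s=0$ is $\chi^0$, and the point $s=1$ is its image under the transposition $(34)$. The point $s=\infty$ lies on the wall $\chi_3=\chi_4$ of the closed chamber.

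The residue of $-N_2/N_0$ at $\chi_3$ is $\sum_{i\neq3}K_{i3}/(\chi_3-\chi_i)$. So over $Z$ our lines are eigenlines of $K_{12}$ and of
$$H(s)=K_{13}+K_{23}+sK_{34}.$$
Consider the lines of $Y$ over $Z$ on which $K_{12}=h(h+1)$. They form a subcover. Its fibre $S$ over $\chi^0$ consists of the patterns in $Y$ with row $2$ equal to $(h,-h)$. These have $|\nu_2|\leq h$, so $S$ has exactly one pattern for each row in \eqref{eq:rows}.

Let $f(s)$ be the sum of the eigenvalues of $H(s)$ on the lines of this subcover. It is single-valued and holomorphic outside a finite set, and it is bounded by a multiple of $1+|s|$. It is therefore an affine function of $s$, and
\begin{equation}\label{eq:trace}
f(1)-f(0)-\lim_{s\to\infty}f(s)/s=0.
\end{equation}

We compute the three terms. The transposition $(34)$ preserves $Z$ and $K_{12}$, and it preserves $Y$ by Lemma \ref{lem:moves}(1). Since $H(1)=C(\lambda)-(K_{12}+K_{14}+K_{24})$, we get
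$$f(0)=\sum_{T\in S}\bigl(C(\nu)-h(h+1)\bigr),\qquad f(1)=\sum_{T\in S}\bigl(C(\lambda)-C(\nu)\bigr).$$
By Theorem \ref{thm:HKRW}(2), the limit in \eqref{eq:trace} is $\sum_{T\in S}\varepsilon_3(T)(\varepsilon_3(T)+1)$, where $\varepsilon_3(T)$ is the number of times the third raising operator of the crystal can be applied to $T$. The usual bracketing rule gives
$$\varepsilon_3(T)=\max(a-\nu_1,\ a+b+h-2\nu_1-\nu_2,\ a+\nu_3).$$

For both rows in \eqref{eq:rows} we find $\varepsilon_3(T)=a-x$ and $C(\nu)=x^2+xh+h^2+2x+h$. Also $C(\lambda)=a^2+b^2+3a+b$. Put $v=a-h$. The left side of \eqref{eq:trace} is then
$$2\sum_{x=b}^{v}\bigl(b^2+b+2v+2vx-3x(x+1)-h(h-1)\bigr).$$
Over $b\leq x\leq v$, the mean of $2vx$ is $v(b+v)$, and the mean of $3x(x+1)$ is $v^2+2v+vb+b^2+b$. So this expression equals
$$-2(v-b+1)\,h(h-1).$$
It is nonzero because $h\geq2$ and $v\geq b$, which contradicts \eqref{eq:trace}.
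\end{proof}

\begin{Theorem}\label{thm:four}
For $n=4$, two patterns with the same top row are equivalent if and only if both are self-dual or neither is. Both kinds occur exactly when $\lambda=(a,b,-b,-a)$ with $a>b>0$.
\end{Theorem}

\begin{proof}
Combine Theorem \ref{thm:sd} with Propositions \ref{prop:nsd} and \ref{prop:trace}. For self-dual $\lambda$, a pattern outside $X_0$ exists exactly when $\min(b,a-b)\geq1$.
\end{proof}

\section{Examples and Applications}

\subsection{Examples}
\begin{Example}
Let $\lambda=(2,1,-1,-2)$. The possible rows $\nu$ are $(2,0,-2)$, $(1,0,-1)$, $(1,1,-2)$ and $(2,-1,-1)$, and they carry $3$, $2$, $1$ and $1$ patterns. So $\Sigma(\lambda)$ has two components, of degrees $5$ and $2$.

Take $c=2$ and $k=3$ in Theorem \ref{thm:MTV}. We obtain the rational plane sextics with vanishing sequence $(0,1,4)$ at four general points and $(0,2,5)$ at a fifth. There are seven of them up to projective transformations, and they fall into monodromy orbits of sizes five and two.
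\end{Example}

\begin{Example}
Let $\lambda=(2,1,1,-1,-3)$. This weight is not self-dual, so the Chevalley involution does not act on the cover. Of the $21$ patterns, three have $q=1$, namely those whose steps are $\sP,\sP,\sQ$ in some order. The others have $q=0$. So $\Sigma(\lambda)$ has two components, of degrees $18$ and $3$.
\end{Example}

\subsection{Linear series of higher rank}
We conclude by showing that the theorem of Liu and Osserman does not extend to any rank beyond one.

\begin{Corollary}\label{cor:series}
Let $r\geq2$ and $c=\lfloor r/2\rfloor+1$. There is a degree, and a vanishing sequence at $\infty$, with the following property. Consider the linear series on $\mathbb{P}^1$ of rank $r$ with these data, and with vanishing sequence $(0,1,\dots,r-1,r+c)$ at each of $r+2$ moving points. Over the locus where the points are general, they form a finite cover with exactly $c$ irreducible components.
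\end{Corollary}

\begin{proof}
Put $n=r+2$ and $j=c-1$, and let $\lambda=(c,1^j,0^{r-2j},(-1)^j,-c)$. By Theorem \ref{thm:hook}, $\Sigma(\lambda)$ has $c$ components. Now apply Theorem \ref{thm:MTV} with $k=r+1$.
\end{proof}

\end{document}
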